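\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\def\ari#1{\widehat{#1}}
\def\mtr#1{\overline{#1}}
\def\mZ{\mathbb Z}\def\mQ{\mathbb Q}\def\mR{\mathbb R}
\def\mC{\mathbb C}\def\mP{\mathbb P}
\def\cO{\mathcal O}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cQ{\mathcal Q}
\def\CH{{\rm CH}}\def\ch{{\rm ch}}\def\Td{{\rm Td}}
\def\Spec{{\rm Spec}\,}\def\Str{{\rm Str}}
\def\tch{\widetilde{\ch}}\def\tTd{\widetilde{\Td}}\def\tA{\widetilde A}
\def\db{\overline\partial}\def\ddc{dd^c}
\def\sn{\mathsf n}\def\sd{\mathsf d}\def\bA{\mathbb A}
\def\reg{{\rm reg}\!}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}

\title{The arithmetic Riemann-Roch theorem\\ without the immersion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

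\begin{document}
\maketitle
\begin{abstract}
We prove the arithmetic Riemann-Roch theorem of Gillet, R\"ossler and Soul\'e in all degrees, using neither the immersion formula of Bismut nor that of Bismut and Lebeau.
\end{abstract}
\noindent{\bf Mathematics Subject Classification}: 14G40, 14C40, 58J52

\section{Introduction}

For a flat projective morphism $g:Y\to B$ of regular schemes, the Grothendieck-Riemann-Roch theorem computes the Chern character of a direct image: $\ch(g_*y)=g_*(\Td(g)\ch(y))$. In Arakelov theory, bundles carry hermitian metrics, cycles carry Green currents, and the direct image of a bundle involves its analytic torsion form. Gillet, R\"ossler and Soul\'e \cite{GRS} proved that, if $g$ is smooth over $\mQ$, the formula becomes
$$
\ari\ch(g_*y)=g_*\big(\ari\Td(g)\cdot(1-a(R(Tg_\mC)))\cdot\ari\ch(y)\big).
\eqno{\rm(ARR)}
$$
They embed $Y$ in a projective space over $B$ and compare the torsion forms of the two families by Bismut's immersion formula. The proof of that formula fills the monograph \cite{B}, which builds on the equally long memoir \cite{BL}. They also use the arithmetic Riemann-Roch theorem for closed immersions of \cite{BGS3}.

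The purpose of this article is to prove (ARR), in the same generality, without these three works and without the degree one theorem of \cite{GS4}. The argument has three steps.
\begin{enumerate}
\item For formal reasons, the error in (ARR) is governed by a single class on $Y(\mC)$, attached to the diagonal section of $Y\times_BY\to Y$. So we only have to study the torsion of a complex which resolves one point in each fibre.
\item Multiply the differential of this complex by a large number $\tau$. Up to an explicit Bott-Chern term and an error $O(\tau^{-\infty})$, its torsion depends only on a neighbourhood of the point. This follows from the resolvent identity. Hence the fibre can be exchanged for a projective space, and the class in the first step is a characteristic class of $Tg$.
\item This characteristic class is determined by products of projective spaces.
\end{enumerate}
The saving comes from the second step, where two torsions are compared but neither is computed. We need no limit operator along a submanifold, no harmonic oscillator, and no local index computation uniform in $\tau$.

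Besides the foundations of arithmetic intersection theory and textbook facts on elliptic operators and wave front sets, we quote three results. They are the construction of the torsion form with its curvature and anomaly formulae \cite{BK}, the local families index theorem in the form (\ref{lit}), and the computation by Gillet, Soul\'e and Zagier for the trivial bundle on $\mP^n_\mZ$ (Theorem \ref{gsz}). The last one is made from the explicit spectrum of the Laplacian and is the origin of the $R$-genus. None of the three depends on an immersion formula.

The earlier work closest to ours is the following. Faltings \cite{F} described an approach, independent of Bismut's, which uses the deformation to the normal cone, his own direct image and an undetermined genus. Zha \cite{Zha} proved a Riemann-Roch theorem in which no analytic torsion occurs. Burgos Gil, Freixas i Montplet and Li\c tcanu \cite{BFL1,BFL2} classified the possible theories of torsion classes and extended (ARR) to all projective morphisms; they use \cite{B} to place the analytic torsion in their classification. The diagonal of a projective space is used in \cite{BFL1} and, before that, by Bost \cite{Bo}. Our current $\Theta$ is built by deformation to the normal cone, as in \cite{F,Zha,BuL}. The one-form $\alpha$ of Subsection \ref{secloc} is the starting point of \cite{BL,B}. The method of the second step, which is to make two operators invertible by adding the same bump function, is taken from Braverman's proof of the Cheeger-M\"uller theorem \cite{Br}, itself a simplification of \cite{BFK}. What seems to be new is the reduction to the diagonal of an arbitrary family, together with the observation that locality at a point is then enough.

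Section 2 fixes the notation and contains two lemmas on characteristic classes. The theorem is stated in Section 3 and proved in Section 4.

\section{Arithmetic Grothendieck and Chow groups}

For a complex manifold $S$, let $\tA(S)$ be the space of sums of smooth $(p,p)$-forms modulo ${\rm Im}\,\partial+{\rm Im}\,\db$. We write $\equiv$ for equality in this quotient when the distinction matters, $\ddc$ for $\frac i{2\pi}\partial\db$, and $\pi_*$ for integration along the fibres of a map $\pi$. Let $w$ be the coordinate on $\mP^1$. For a form $\eta$ on $S\times\mP^1$, the Poincar\'e-Lelong formula gives
\begin{equation}\label{rule}
\eta|_{w=0}-\eta|_{w=\infty}\equiv\int_{\mP^1}\log|w|^2\,\ddc\eta .
\end{equation}
Two hermitian metrics can be joined by a metric over $S\times\mP^1$. So a $\ddc$-closed class which is built from hermitian bundles and commutes with pull-back does not depend on their metrics.

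An {\it arithmetic variety} $X$ is a regular scheme, flat and quasi-projective over $\mZ$. All metrics on $X(\mC)$ are invariant under complex conjugation $F_\infty$. The group $\tA(X)$ is the direct summand of $\tA(X(\mC))$ given by real $(p,p)$-forms with $F_\infty^*\eta=(-1)^p\eta$. An exact sequence $\mtr{\mathcal E}:0\to\mtr E'\to\mtr E\to\mtr E''\to0$ of hermitian bundles has a Bott-Chern class, with $\ddc\tch(\mtr{\mathcal E})=\ch(\mtr E'\oplus\mtr E'')-\ch(\mtr E)$, and likewise a class $\tTd(\mtr{\mathcal E})$ \cite{BGS1}. The ring $\ari K_0(X)$ is generated by hermitian bundles and by $\tA(X)$, subject to $\mtr E'-\mtr E+\mtr E''=\tch(\mtr{\mathcal E})$.

We refer to \cite{GS1,GS2} for the ring $\ari\CH(X)_\mQ$ of cycles with Green currents and for the classes $\ari\ch$ and $\ari\Td$. The image of $a:\tA(X)\to\ari\CH(X)_\mQ$ is the kernel of the map onto $\CH(X)_\mQ$. The map $\omega$ from $\ari\CH(X)_\mQ$ to closed forms satisfies $\omega(a(\eta))=\ddc\eta$ and $a(\eta)x=a(\eta\,\omega(x))$. We have $\ari\CH(\Spec\mZ)_\mQ=\mQ\oplus a(\mR)$, with $a$ injective. Pull-backs exist for all morphisms. Push-forwards exist for projective morphisms which are smooth over $\mQ$; they satisfy the projection formula and commute with smooth base change. Let $f:W\to B$ be such a morphism, and let $w$ be a rational function on $W$ with divisor $\sum n_jD_j$, the $D_j$ being arithmetic varieties smooth over $B_\mQ$. Since $({\rm div}\,w,-\log|w|^2)=0$, every $x\in\ari\CH(W)_\mQ$ satisfies
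\begin{equation}\label{div}
\sum n_jf_*(x|_{D_j})=a\big(f_*(\log|w|^2\,\omega(x))\big).
\end{equation}

A {\it resolution} is a finite locally free resolution, placed in degrees $\leq0$. Additive invariants of bundles are extended to complexes by alternating sums. Two hermitian resolutions of the same sheaf are dominated by a third, and the Bott-Chern classes of the two cones give a class $\tch(\mtr K,\mtr K')$ with $\ddc\tch(\mtr K,\mtr K')=\ch(\mtr K')-\ch(\mtr K)$. It satisfies the cocycle relation, is multiplied by $\ch(\mtr G)$ when both resolutions are tensored with $\mtr G$, and equals $\mtr K'-\mtr K$ in $\ari K_0$.

The next lemma follows the uniqueness argument of \cite{GS2}.

\begin{lemma}\label{univ}
{\rm(i)} On a product of Grassmannians over $\mZ$, the map $a$ is a bijection from the $\ddc$-closed classes onto $\ker\omega$.

{\rm(ii)} Suppose that a class $x(F)\in\ker\omega$ is attached to every bundle $F$ of rank $n$ on every arithmetic variety, compatibly with pull-back. Then $x(F)=a(\kappa(F))$ for a real power series $\kappa$ in the Chern classes.
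\end{lemma}
\begin{proof}
(i) The rational Chow ring injects into cohomology, so $\ker\omega\subset{\rm Im}\,a$. The $\ddc$-closed classes are the real cohomology classes, and these are polynomials in Chern classes. If $a(\eta)=0$, multiply by monomials in arithmetic Chern classes and push forward to $\Spec\mZ$. Poincar\'e duality gives $\eta=0$.

(ii) Every $F$ is a pull-back of $Q\boxtimes\cO(-1)$ on some ${\rm Gr}\times\mP^m$, where $Q$ is the universal quotient bundle. By (i), the values of $x$ on these bundles are given by a power series $\Psi(c(Q),c_1(\cO(1)))$. Its values on the bundles $Q$ are given by a power series $\kappa$. After subtracting $a(\kappa)$ we may assume $x(Q)=0$. The globally generated bundles $Q\boxtimes\cO(1)$ and $\cO(1)$ define a map ${\rm Gr}\times\mP^m\to{\rm Gr}'\times\mP^m$ which pulls $Q\boxtimes\cO(-1)$ back to $Q$. Thus $\Psi$ vanishes after an invertible change of variables, and $\Psi=0$.
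\end{proof}

For a hermitian bundle $\mtr N$ of rank $n$ on $Z$, let $q:P_N\to Z$ be the bundle of lines in $N\oplus\cO$, with universal quotient $\mtr Q$. The section $(0,1)$ of $Q$ defines a Koszul complex $\mtr L_N=\Lambda^\bullet\mtr Q^\vee$, which resolves the structure sheaf of the zero section. We have an equality of forms
\begin{equation}\label{kos}
q_*\ch(\mtr L_N)=\Td(\mtr N)^{-1}.
\end{equation}
Indeed, a frame which is normal at a point shows that the left side is an invariant polynomial in the curvature of $\mtr N$. This polynomial is read off in cohomology from $\ch(L_N)=c_n(Q)\Td(Q)^{-1}$.

\begin{lemma}\label{kappa}
In each rank there is a power series $\kappa$ in the Chern classes such that $q_*\ari\ch(\mtr L_N)=\ari\Td(\mtr N)^{-1}+a(\kappa(N))$.
\end{lemma}
\begin{proof}
A class on $P_N$ can be written $\sum_{j\leq n}q^*y_j\cdot\ari c_1(\mtr{\cO(1)})^j+a(\eta)$, and its push-forward is $y_n+a(q_*\eta)$. So $q_*$ commutes with every base change. The difference $q_*\ari\ch(\mtr L_N)-\ari\Td(\mtr N)^{-1}$ lies in $\ker\omega$ by (\ref{kos}), hence is independent of the metric by (\ref{div}). Apply Lemma \ref{univ}.
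\end{proof}

\section{The statement}

Let $\pi:X\to S$ be a proper holomorphic submersion with fibres of dimension $d$. Let $\omega_X$ be a {\it relative K\"ahler form}, that is, a closed real $(1,1)$-form which is positive on the fibres. It defines a metric $h$ on $T\pi$, with $\omega_X=i\sum h_{jk}dz_jd\bar z_k$ on the fibres. A bundle $E$ is {\it acyclic} if $R^k\pi_*E=0$ for $k>0$. If $\mtr E$ is hermitian and acyclic, we write $H(\mtr E)$ for the bundle $R^0\pi_*E$ with the $L^2$-metric defined by the volume form $(\omega_X/2\pi)^d/d!$. We write $T(\mtr E)$ for the analytic torsion form, whose definition is recalled in Subsection \ref{secloc}. By \cite[Th. 3.9 and 3.10]{BK},
\begin{align}
\ddc T(\mtr E)&=\ch(H(\mtr E))-\pi_*\big(\Td(\mtr{T\pi})\ch(\mtr E)\big),\label{curv}\\
T'(\mtr E)-T(\mtr E)&\equiv\tch(H(\mtr E),H'(\mtr E))-\pi_*\big(\tTd(h,h')\ch(\mtr E)\big).\label{anom}
\end{align}
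Here the primes refer to a second relative K\"ahler form, and $\ddc\tTd(h,h')=\Td(h')-\Td(h)$. It is immediate from the definition that $T$ commutes with base change and that $T(\mtr E\otimes\pi^*\mtr G)=T(\mtr E)\ch(\mtr G)$.

Now let $g:Y\to B$ be a flat projective morphism of arithmetic varieties, smooth over $\mQ$. Fix a conjugation invariant K\"ahler metric on $Y(\mC)$; a relative K\"ahler form would do as well. The homomorphism $g_*:\ari K_0(Y)\to\ari K_0(B)$ is determined by
$$
g_*(\mtr E+\eta)=H(\mtr E)-T(\mtr E)+g_*(\Td(\mtr{Tg})\eta)
$$
for $E$ acyclic and $\eta\in\tA(Y)$ \cite[Prop. 3.1]{R}. Factor $g$ into a closed immersion $i:Y\to P=\mP^r_B$, with normal bundle $N$, and the projection $f$. Over $\mC$ there is an exact sequence $\cN:0\to Tg\to i^*Tf\to N\to0$, and one sets
\begin{equation}\label{todd}
\ari\Td(g)=\big(\ari\Td(\mtr{i^*Tf})+a(\tTd(\mtr\cN))\big)\,\ari\Td(\mtr N)^{-1}.
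\end{equation}
This class depends only on $g$ and on the metric of $Tg$ \cite[2.6.2]{GS4}. Finally, $R$ is the additive characteristic class given by the power series
$$
\sum_{m\ {\rm odd}}\Big(2\zeta'(-m)+\zeta(-m)\sum_{j=1}^m\frac1j\Big)\frac{x^m}{m!}.
$$

\begin{theor}[{\cite[Th. 3.2]{GRS}}]\label{arr}
For every $y\in\ari K_0(Y)$, we have in $\ari\CH(B)_\mQ$
$$
\ari\ch(g_*y)=g_*\big(\ari\Td(g)\cdot(1-a(R(Tg_\mC)))\cdot\ari\ch(y)\big).
$$
\end{theor}

\section{The Proof}

The first two subsections are formal. They express the error term through a class $\varphi$ attached to the diagonal (Proposition \ref{diag}). The third contains all the analysis and ends with the locality of the torsion (Theorem \ref{local}). In the fourth we deduce that $\varphi$ depends only on the tangent bundle along the diagonal and on $N$. In the fifth we identify the resulting characteristic class with $R$. Complex varieties are always smooth and quasi-projective, and connected components are treated separately.

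\subsection{Properties of the error term}

We leave out the $R$-genus and put
$$
\delta(g,y)=\ari\ch(g_*y)-g_*(\ari\Td(g)\ari\ch(y)).
$$
This is additive in $y$ and vanishes on $\tA(Y)$, so it is defined on $K_0(Y)$. By (\ref{curv}) it lies in $\ker\omega$, so its product with any $a(\eta)$ is zero. Theorem \ref{arr} says that
\begin{equation}\label{goal}
\delta(g,E)=-a\big(g_*(R(Tg)\Td(Tg)\ch(E))\big).
\end{equation}
If $f:S\to B$ is smooth and $G$ is a bundle on $S$, base change and the projection formula give, for $g_S:Y\times_BS\to S$,
\begin{equation}\label{bc}
\delta(g_S,E\boxtimes G)=f^*\delta(g,E)\cdot\ari\ch(\mtr G).
\end{equation}

We call a resolution {\it acyclic} if its terms are acyclic.

\begin{lemma}\label{acyc}
Let $\pi$ be a flat projective morphism of arithmetic or complex varieties, smooth over $\mC$. A coherent sheaf without higher direct images has an acyclic resolution. Two such resolutions, with any metrics, satisfy
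$$
T(\mtr K')-T(\mtr K)\equiv\tch(H(\mtr K),H(\mtr K'))-\pi_*\big(\Td(\mtr{T\pi})\tch(\mtr K,\mtr K')\big).
$$
\end{lemma}
\begin{proof}
The Koszul complex of the $k$-th powers of the homogeneous coordinates gives a quasi-isomorphism from $\cO$ to $C_k=[\cO(k)^{r+1}\to\dots\to\cO((r+1)k)]$. If $K$ is any resolution and $k$ is large, the terms of $K\otimes C_k$ are acyclic. Truncate this complex at its cycles of degree $0$. They form a bundle with the same higher direct images as the sheaf, so we obtain an acyclic resolution.

Tensoring a common refinement with $C_k$, we join $K$ to $K'$ by quasi-isomorphisms between complexes with acyclic terms. Their cones split into short exact sequences of acyclic bundles, so it is enough to prove the corresponding formula for such a sequence. The difference of its two sides commutes with base change, is $\ddc$-closed by (\ref{curv}), and vanishes if the sequence is orthogonally split. Every sequence deforms over $\mP^1$ to an orthogonally split one, and (\ref{rule}) concludes.
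\end{proof}

Let $i:Z\to X$ be a closed immersion of complex varieties. A current on $X$ is {\it admissible} if its wave front set lies in the conormal bundle of $Z$. We work modulo $\partial$ and $\db$ of admissible currents. We use the following facts \cite[8.2]{H}. Admissible currents pull back under maps transverse to $Z$, and (\ref{rule}) holds for them. A proper submersion which maps $Z$ submersively onto a submanifold $Z'$ sends them to currents admissible for $Z'$, compatibly with transverse base change; these are smooth if $Z'$ is open. If an admissible class equals the class of a form $\eta$ on $X\setminus Z$, then it has a representative equal to $\eta$ outside any given neighbourhood of $Z$, as one sees by cutting off the primitives.

Let $W$ be the blow-up of $X\times\mP^1$ along $Z\times\infty$, with its projection $p:W\to X$, and let $N$ be the normal bundle of $Z$. Then ${\rm div}\,w=X-P_N-\widetilde X$, where $\widetilde X$ is the blow-up of $X$ along $Z$. The subvariety $Z\times\mP^1$ of $W$ misses $\widetilde X$ and meets $P_N$ transversally in the zero section. Give $N$ a metric. Let $\mtr E$ be a hermitian bundle on $Z$ and $\mtr K$ a hermitian resolution of $i_*E$. Choose a hermitian resolution $\mtr\cK$, on $W$, of the pull-back of $E$ to $Z\times\mP^1$, and put
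\begin{align*}
\Theta(\mtr K)={}&p_*\Big(-\log|w|^2\ch(\mtr\cK)+\tch(\mtr\cK|_{P_N},\mtr L_N\otimes\mtr E)\,\delta_{P_N}+\tch(\mtr\cK|_{\widetilde X},0)\,\delta_{\widetilde X}\Big)\\
&+\tch(\mtr K,\mtr\cK|_X)-i_*(\kappa(\mtr N)\ch(\mtr E)).
\end{align*}

\begin{lemma}\label{theta}
{\rm(i)} The class $\Theta(\mtr K)$ is admissible, is independent of $\mtr\cK$, and commutes with pull-backs transverse to $Z$.

{\rm(ii)} We have $\ddc\Theta(\mtr K)=i_*(\Td(\mtr N)^{-1}\ch(\mtr E))-\ch(\mtr K)$ and
$$
\Theta(\mtr K')=\Theta(\mtr K)-\tch(\mtr K,\mtr K'),\qquad\Theta(\mtr K\otimes\mtr G)=\Theta(\mtr K)\ch(\mtr G).
$$
On $X\setminus Z$ we have $\Theta(\mtr K)=\tch(\mtr K,0)$.

{\rm(iii)} Suppose that the data come from arithmetic varieties, that $f:X\to B$ is projective, and that $f$ and $fi$ are smooth over $\mQ$. Then, for $x\in\ari\CH(X)_\mQ$,
$$
f_*(x\,\ari\ch(\mtr K))=(fi)_*\big(i^*x\,\ari\Td(\mtr N)^{-1}\ari\ch(\mtr E)\big)-a\big(f_*(\omega(x)\Theta(\mtr K))\big).
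$$
\end{lemma}
\begin{proof}
(i) The current under $p_*$ has its wave front set conormal to the components of ${\rm div}\,w$. Each stratum of the stratification of $W$ by these components is mapped submersively to $X$ or to $Z$. This gives admissibility. It also shows that a map transverse to $Z$ is transverse to $p$ on every stratum, so that pull-back commutes with $p_*$. If we replace $\mtr\cK$ by $\mtr\cK'$ and put $\eta=\tch(\mtr\cK,\mtr\cK')$, then $\Theta$ changes by $p_*(\eta\,\ddc\log|w|^2-\log|w|^2\ddc\eta)$. This is in ${\rm Im}\,\partial+{\rm Im}\,\db$, with primitives which are admissible for the same reason.

(ii) Use the Poincar\'e-Lelong formula, (\ref{kos}) and the properties of $\tch$.

(iii) The schemes $W$, $P_N$ and $\widetilde X$ are regular. Apply (\ref{div}) to $p^*x\cdot\ari\ch(\mtr\cK)$, replace the three restrictions of $\mtr\cK$ by $\mtr K$, $\mtr L_N\otimes\mtr E$ and $0$ at the cost of their Bott-Chern classes, and use Lemma \ref{kappa}.
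\end{proof}

We can now define a counterpart of $\delta$ over $\mC$. Let $\pi:X\to S$ be a smooth projective morphism of complex varieties. Let $Z\subset X$ be a subvariety on which $\pi$ restricts to a closed immersion $j$. The two normal bundles of $Z$ lie in an exact sequence $\cN:0\to T\pi|_Z\to N_X\to N_S\to0$. For a bundle $E$ on $Z$, choose an acyclic resolution $K$ of $E$ on $X$, a relative K\"ahler form and metrics. Then $H(\mtr K)$ resolves $j_*E$. We define an admissible class on $S$ by
\begin{align*}
\varepsilon(\pi,E)={}&T(\mtr K)+\Theta(H(\mtr K))-\pi_*\big(\Td(\mtr{T\pi})\Theta(\mtr K)\big)\\
&+j_*\big(\tTd(\mtr\cN)\Td(\mtr N_X)^{-1}\Td(\mtr N_S)^{-1}\ch(\mtr E)\big).
\end{align*}

\begin{lemma}\label{eps}
{\rm(i)} The class $\varepsilon(\pi,E)$ is $\ddc$-closed, is independent of the choices, commutes with base changes transverse to $Z$, and is zero on $S\setminus Z$. For a bundle $G$ on $S$ we have $\varepsilon(\pi,E\otimes j^*G)=\varepsilon(\pi,E)\ch(G)$.

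{\rm(ii)} Suppose that the data come from arithmetic varieties, with $\pi$ flat and projective, and that
\begin{equation}\label{hyp}
\ari\Td(\pi)|_Z=\big(\ari\Td(\mtr N_X)+a(\tTd(\mtr\cN))\big)\ari\Td(\mtr N_S)^{-1},
\end{equation}
as is the case when $\pi$ is smooth. Let $f:S\to B$ be projective, with $f$ and $fj$ smooth over $\mQ$. Then $f_*(x\,\delta(\pi,K))=-a\big(f_*(\omega(x)\varepsilon(\pi,E))\big)$ for all $x\in\ari\CH(S)_\mQ$.
\end{lemma}
\begin{proof}
(i) Closedness, base change and the last formula follow from (\ref{curv}) and Lemma \ref{theta}. Independence of the metrics on $E$, $N_X$ and $N_S$ then follows from (\ref{rule}). Independence of $\mtr K$ follows from Lemmas \ref{acyc} and \ref{theta}(ii); over $S\setminus Z$ we may therefore take $K=0$. Now change the relative K\"ahler form, and put $\eta=\tTd(h,h')$, $\eta_1=\tch(H(\mtr K),H'(\mtr K))$, $\eta_2=\pi_*(\eta\,\ch(\mtr K))$ and $\eta_3=j_*(\eta\,\Td(\mtr N_X)^{-1}\ch(\mtr E))$. By (\ref{anom}) and Lemma \ref{theta}(ii), the four terms of $\varepsilon$ change by $\eta_1-\eta_2$, $-\eta_1$, $\eta_2-\eta_3$ and $\eta_3$. The sum is zero.

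(ii) Apply Lemma \ref{theta}(iii) to $H(\mtr K)$ and $x$, and then to $\mtr K$ and $\pi^*x\cdot\ari\Td(\pi)$. Subtract, and use (\ref{hyp}).
\end{proof}

\subsection{Reduction to the diagonal}

Let $\pi:X\to S$ be a smooth projective morphism of complex varieties with a section $e$, and let $N$ be a bundle on $S$. Embed $Z=S$ in $X\times_SP_N$ by $e$ and the zero section, and put
$$
\varphi(X,e,N)=q_*\,\varepsilon(X\times_SP_N\to P_N,\ \cO_Z)\in\tA(S).
$$
By Lemma \ref{eps}, this class is $\ddc$-closed and commutes with every base change.

\begin{prop}\label{diag}
With the notation of Section 3, let $\Delta$ be the diagonal section of $(Y\times_BY)_\mC\to Y_\mC$. For every bundle $E$ on $Y$,
$$
\delta(g,E)=-a\big(g_*(\varphi(Y\times_BY,\Delta,N)\,\Td(i^*Tf)\,\ch(E))\big).
$$
\end{prop}
\begin{proof}
Let $\Gamma$ be the graph of $i$ in the arithmetic variety $Y\times_BP=\mP^r_Y$. Write $\Gamma_*E=\sum E_k\boxtimes\cO(k)$ with $E_k\in K_0(Y)$. Pushing forward to $Y$ gives $E=\sum\chi_kE_k$, where $\chi_k=\chi(\mP^r,\cO(k))$. With Fubini-Study metrics, the class $f_*(\ari\Td(f)\ari\ch(\mtr{\cO(k)}))$ comes from $\Spec\mZ$, so it lies in $\chi_k+a(\mR)$. By (\ref{bc}) and Lemma \ref{eps}(ii),
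$$
\delta(g,E)=f_*\big(\ari\Td(f)\,\delta(g_P,\Gamma_*E)\big)=-a\big(f_*(\Td(\mtr{Tf})\,\varepsilon(g_P,E))\big).
$$
Here (\ref{hyp}) is just (\ref{todd}), since the normal bundle of $\Gamma$ is $i^*Tf$.

From now on we work over $\mC$. We deform the base $P$ and leave the fibres unchanged. Let $W$ be the deformation space of $Y\subset P$, and let $\varepsilon_W$ be the class attached to the family $Y\times_BW\to W$ and to the pull-back of $E$ to $Z=Y\times\mP^1$. It is zero off $Z$, so it has a representative which vanishes near $\widetilde P$. Away from $\widetilde P$ the map $W\to B\times\mP^1$ is a submersion, as is its restriction to $Z$. So the direct image of $p^*\Td(\mtr{Tf})\,\varepsilon_W$ is a smooth $\ddc$-closed form on $B\times\mP^1$. By (\ref{rule}), its restrictions to $w=0$ and $w=\infty$ have the same class. The first is $f_*(\Td(\mtr{Tf})\varepsilon(g_P,E))$. Since $Y\times_BP_N=(Y\times_BY)\times_YP_N$, Lemma \ref{eps}(i) shows that the second is the form in the statement.
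\end{proof}

\subsection{Locality of the torsion}\label{secloc}

In this subsection $S$ is any complex manifold. A {\it pointed family} consists of a proper holomorphic submersion $\pi:X\to S$ with fibres of dimension $d$, a relative K\"ahler form, a section $e$, and an acyclic hermitian resolution $(\mtr K,v)$ of $e_*\cO_S$. We put $V=v+v^*$ and $\mtr H=H(\mtr K)$. All estimates are locally uniform on $S$ and hold for all derivatives along $S$.

Let $D=\db+\db^*$ be the Dirac operator of the fibres, acting on $\Omega^{0,\bullet}(X/S,K)$, and let $\sn$ be the Dolbeault degree. The Bismut superconnection and its number operator, taken at time $u^2$, have the form
$$
B_u=B'_u+B''_u=uD+\nabla+u^{-1}C,\qquad\sn_1=\sn+u^{-2}\Omega,
$$
where $C$ and $\Omega$ are endomorphisms with values in $2$-forms on $S$. Let $\sn_2$ be the degree in $K$, and let $\sn_0=1$. Put $A'=B'_u+tv^*$, $A''=B''_u+tv$ and $A=A'+A''$, and write $\sd_1=\partial/\partial\log u^2$, $\sd_2=\partial/\partial\log t^2$. By \cite[II, Th. 2.6]{BGS1}, and because $v$ is holomorphic,
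\begin{equation}\label{alg}
A'^2=A''^2=0,\qquad\sd_jA'=\tfrac12[A',\sn_j],\qquad\sd_jA''=-\tfrac12[A'',\sn_j].
\end{equation}
Let $\Phi$ multiply $2p$-forms by $(2\pi i)^{-p}$, and put
$$
\theta_j(u,t)=\Phi\,\Str(\sn_je^{-A^2}),\qquad\alpha=-\theta_1\,d\log u^2-\theta_2\,d\log t^2.
$$
If $\theta(u)$ has an asymptotic expansion at $0$ in powers of $u$ and $\log u$, we let $\reg\int_0^c\theta\,d\log u^2$ be the constant term of $\int_u^c\theta\,d\log u^2$, minus $\Gamma'(1)$ times the constant term of $\theta$. This is the zeta regularisation. By definition, $T(\mtr K)$ is the regularised integral of $\alpha$ along $t=0$, $0<u<\infty$.

For a hermitian complex $\mtr K$ on any manifold, Quillen's superconnection $\nabla+tV$ gives in the same way forms $\theta_0^K=\ch(\mtr K,tv)$, $\theta_2^K$ and $\alpha_K=-\theta_2^Kd\log t^2$ \cite[I]{BGS1}. Put $c(\mtr K)=\reg\int_0^1\alpha_K$, so that $\ddc c(\mtr K)=\ch(\mtr K,v)-\ch(\mtr K)$. If $K$ resolves a bundle $G$, possibly zero, and $G$ has the quotient metric, then
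\begin{equation}\label{fin}
\tch(\mtr K,\mtr G)\equiv c(\mtr K)+\int_1^\infty\alpha_K.
\end{equation}
Indeed, both sides commute with pull-back, have the same $\ddc$, and vanish in the orthogonally split case.

The local families index theorem says that, for fixed $t$,
\begin{equation}\label{lit}
\lim_{u\to0}\theta_0(u,t)=\pi_*\big(\Td(\mtr{T\pi})\ch(\mtr K,tv)\big).
\end{equation}
See \cite[Ch. 10]{BGV} for $t=0$ and \cite{K} in general. (Under Getzler's rescaling, the extra terms $t[B_u,V]+t^2V^2$ of $A^2$ tend to $t[\nabla,V]+t^2V^2$ and are added to the curvature of $K$.)

From (\ref{alg}) we get $2\sd_jA^2=[A'',[A',\sn_j]]-[A',[A'',\sn_j]]$, and hence $\sd_j\theta_0=-\ddc\theta_j$. Let $\langle x,y\rangle=\int_0^1\Str(xe^{-sA^2}ye^{-(1-s)A^2})ds$. The operators $\partial$ and $\db$ act on this pairing through the derivations $[A',\cdot]$ and $[A'',\cdot]$. Duhamel's formula therefore gives
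\begin{equation}\label{closed}
\sd_2\theta_1-\sd_1\theta_2=\Phi\big(\db\partial\langle\sn_1,\sn_2\rangle-\db\langle\sn_1,tv^*\rangle-\partial\langle\sn_1,tv\rangle\big)=:\partial\beta+\db\gamma.
\end{equation}
The forms $\beta$ and $\gamma$ need no separate study. Over $S\times\mC$, replace $v$ by $e^zv$, or multiply the metric of $K$ by $e^{|z|^2\sn_2}$. Up to constants, the three pairings are coefficients of $dz$, $d\bar z$ or $dz\,d\bar z$, at $z=0$, in the form $\theta_1$ of these two pointed families. So $\beta$ and $\gamma$ are as regular as $\theta_1$. In the same way, (\ref{lit}) for the second family shows that $\theta_2\to\pi_*(\Td(\mtr{T\pi})\theta_2^K)$ as $u\to0$.

We recall what we need about elliptic operators with a parameter. Consider families of operators on the fibres, depending on a small $h>0$ and on $\lambda\in\mC$. Call a family {\it tempered} if its norm on each Sobolev space is bounded by a polynomial in $h^{-1}$ and $|\lambda|$. Call it {\it small} if, for every $n$, each $C^k$-norm of its kernel is bounded by $h^n$ times a polynomial in $|\lambda|$. The small families form an ideal in the tempered ones. Let $L=h^2L_2+hL_1+L_0$, where $L_2$ is a generalised Laplacian, $L_1$ is an endomorphism, and $L_0$ is a hermitian endomorphism with $L_0>\mu$ for some $\mu\in\mR$. The following hold, also with additional smooth parameters.
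\begin{description}
\item[(E-1)] For ${\rm Re}\,\lambda\leq\mu+|{\rm Im}\,\lambda|$, the resolvent $(\lambda-L)^{-1}$ exists and is tempered. If $\chi_1$ and $\chi_2$ have disjoint supports, then $\chi_1(\lambda-L)^{-1}\chi_2$ is small.
\item[(E-2)] For an endomorphism $G$ and $s\geq1$, the trace of $Ge^{-sL}$ has an asymptotic expansion in powers $h^k$, $k\geq-2d$. Its coefficients, and the constants in its remainders, are $O(e^{-\mu s})$.
\end{description}
Both come from the usual parametrix and Cauchy's formula, because the inverse of the principal symbol of $\lambda-L$ is $O((1+|\xi|^2+|\lambda|)^{-1})$ in this region; see \cite[\S\S9, 11]{Sh} and \cite[Ch. 14]{Zw}.

Let $\psi_c$ multiply terms of degree $k$ on $S$ by $c^k$, and put $\bA(x)=B_1+xV$. Then
\begin{equation}\label{scale}
A=u\,\psi_{1/u}\,\bA(t/u).
\end{equation}
For $x>0$, Hodge theory identifies $\ker(D+xV)$ with $\cO_S$. The isomorphism ${\rm ev}$ takes the value at $e$ of the component in $\Omega^{0,0}(K^0)$ and applies the augmentation. Let $\xi_x$ be the element of the kernel with ${\rm ev}\,\xi_x=1$, and put $\ell_x=\log\|\xi_x\|^2$.

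\begin{lemma}\label{smooth}
{\rm(i)} As $u\to0$, the $\theta_j$ have asymptotic expansions in integer powers of $u$, smoothly in $t\geq0$.

{\rm(ii)} They are smooth functions of $(1/u,t)$ up to $1/u=0$, where $\theta_1=0$ and $\theta_2=\theta_2^H$.

{\rm(iii)} They are smooth functions of $(x,y)=(t/u,1/t)$ on $[0,1]^2$. The function $\ell_x$ is smooth up to $x=0$, and $e^{\ell_0}$ is the quotient metric which $\mtr H$ induces on $\cO_S$. On the side $y=0$,
$$
\theta_2=-\theta_1=\frac{\partial\ell_x}{\partial\log x^2}\,\exp(-\ddc\ell_x).
$$
\end{lemma}
\begin{proof}
(i) By (\ref{scale}), this is (E-2) for $u^2B_1^2+ut[B_1,V]+t^2V^2$.

(ii) We argue as in \cite[Ch. 9]{BGV}. Forms of positive degree are nilpotent, so $\bA(x)^2$ has the same spectrum as $(D+xV)^2$. For small $x$, let $\Pi(x)$ be its spectral projector for the eigenvalues near $0$. This is a smooth family of smoothing operators of finite rank, commuting with $\bA(x)$. The rest of the spectrum stays away from $0$, and its contribution to $\theta_j$ decays exponentially in $u^2$, with all derivatives.

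Give weight $1$ to $x$ and to $1$-forms on $S$. If $\Pi_0$ is the orthogonal projector onto $\ker D=H$, then $\Pi-\Pi_0$ has weight $\geq1$. So $\Pi D\Pi=(\Pi-\Pi_0)D(\Pi-\Pi_0)$ has weight $\geq2$, and
$$
\Pi\bA^2=(\Pi\bA\Pi)^2=\big(\Pi_0(\nabla+xV)\Pi_0\big)^2+(\text{terms of weight}\geq3).
$$
Here $\Pi_0\nabla\Pi_0$ is the Chern connection $\nabla^H$, and $\Pi_0V\Pi_0$ is the operator $V^H$ of $\mtr H$. If we put $x=t/u$ and apply $\psi_{1/u}$, a term of weight $\geq k$ becomes $u^{-k}$ times a smooth function of $(1/u,t)$. Thus $\psi_{1/u}\Pi$ and $u^2\psi_{1/u}(\Pi\bA^2)$ are smooth, with values $\Pi_0$ and $(\nabla^H+tV^H)^2$ at $1/u=0$.

(iii) For small $x$, the same count shows that $\widetilde\bA(x)=x^{-1}\psi_x(\Pi\bA\Pi)$ is smooth in $x$. It acts on the image of $\psi_x\Pi$, and the corresponding part of $A^2$ is $y^{-2}\psi_y\widetilde\bA^2$. The term of degree $0$ in $\widetilde\bA(x)$ is self-adjoint and has a kernel of rank one. This holds also at $x=0$, where that term is $V^H$, and it gives the assertions on $\ell_x$. Now repeat the argument of (ii) with the projector $\widetilde\Pi$ for the eigenvalue $0$, counting only the degree of forms. It shows that $\widetilde\Pi\widetilde\bA^2$ has degree $\geq2$, so $y^{-2}\psi_y(\widetilde\Pi\widetilde\bA^2)$ is smooth. The other eigenvalues contribute a function which is flat at $y=0$.

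For $x>0$ the same argument applies directly to $\bA(x)$. The limit connection is the projection of $\nabla$ onto $\ker(D+xV)$. It is the Chern connection of $(\cO_S,e^{\ell_x})$, because it is unitary and $\nabla''$ induces the holomorphic structure on cohomology. Hence at $y=0$ we have $\theta_2=(\sn_2\xi_x,\xi_x)\|\xi_x\|^{-2}\exp(-\ddc\ell_x)$, and $\theta_1=-\theta_2$ since $\xi_x$ has total degree $0$. Finally $\db+xv=x^{\sn_2}(\db+v)x^{-\sn_2}$, so $x\,\partial\xi_x/\partial x-\sn_2\xi_x$ is a cocycle killed by ${\rm ev}$. It is therefore exact and orthogonal to $\xi_x$, which gives the formula.
\end{proof}

We attach to a pointed family the following form on $S$:
$$
\Lambda(v)=\reg\int_{t=1,\ 0<u\leq1}\alpha+\int_{u=t\geq1}\alpha+\ell_1\int_0^1\exp(-s\,\ddc\ell_1)\,ds.
$$
Its last term is the Bott-Chern form from the metric $e^{\ell_1}$ to the trivial metric on $\cO_S$. The form $\Lambda(v)$ commutes with base change.

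\begin{prop}\label{compare}
We have $T(\mtr K)+\tch(\mtr H,\mtr\cO_S)\equiv\Lambda(v)+\pi_*(\Td(\mtr{T\pi})c(\mtr K))$. Consequently $\ddc\Lambda(v)=1-\pi_*(\Td(\mtr{T\pi})\ch(\mtr K,v))$.
\end{prop}
\begin{proof}
Let $T_t$ be the regularised integral of $\alpha$ over $0<u<\infty$, with $t$ fixed. We integrate (\ref{closed}) over $0<u<\infty$ and then over $0<t\leq1$, in the regularised sense. This is allowed by Lemma \ref{smooth}(i) and (ii), which also show that $\beta$ and $\gamma$ vanish at $u=\infty$. We obtain
$$
T_1\equiv T(\mtr K)+c(\mtr H)-\pi_*(\Td(\mtr{T\pi})c(\mtr K)).
$$
On the square $[0,1]^2$ we have $\alpha=\theta_1\,d\log x^2+(\theta_1+\theta_2)\,d\log y^2$, and by the lemma this form is smooth up to the boundary. Its differential in $(x,y)$ is $(\partial\beta+\db\gamma)\,d\log x^2\wedge d\log y^2$, so $\partial\beta+\db\gamma$ vanishes where $xy=0$. We may thus replace $\beta$ by $\beta-\beta|_{x=0}-\beta|_{y=0}+\beta|_{x=y=0}$, which is divisible by $xy$, and do the same with $\gamma$. Stokes' theorem now shows that the integral of $\alpha$ around the square is $\equiv0$. That is,
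$$
\int_{u=t\geq1}\alpha\equiv\int_{t=1,\ u\geq1}\alpha+\int_1^\infty\alpha_H+\tch\big((\cO_S,e^{\ell_0}),(\cO_S,e^{\ell_1})\big).
$$
Combine the two displayed formulae with (\ref{fin}) for $\mtr H$. The second assertion follows from the first and (\ref{curv}).
\end{proof}

The next theorem takes the place of the immersion formula.

\begin{theor}\label{local}
If two pointed families $X$ and $X'$ over $S$ are isomorphic in neighbourhoods of their sections, then $\Lambda(\tau v)-\Lambda(\tau v')=O(\tau^{-\infty})$ as $\tau\to+\infty$.
\end{theor}
\begin{proof}
Primes now refer to $X'$. The path which defines $\Lambda(\tau v)$ consists of the segment $t=\tau$, $0<u\leq1$, and the ray $t=\tau u$, $u\geq1$. Put $h=u/t$ and $\cL=(hB_1+V)^2$, so that $A^2=\psi_{1/u}(t^2\cL)$. Along the path we have $h\leq1/\tau$ and $t\geq\tau$.

{\it Filling in the zero of $V$.} Let $\chi$ be a real function which equals $1$ near the section and has support in the common neighbourhood. Then $V^2+\chi^2>\mu$ for some $\mu>0$. Define $\theta_j^+$ like $\theta_j$, with $\cL^+=\cL+\chi^2$ in place of $\cL$. By (E-2), the regularised integral of the corresponding one-form along the path is $O(\tau^{-\infty})$. It is thus enough to compare the differences $\theta_j-\theta_j^+$, and the functions $\ell_\tau$, of the two families.

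{\it A crude spectral gap.} The cohomology of $\db+v$ has constant rank, so its non-zero singular values are at least some $c>0$. Since $h\db+v=h^{\sn}(\db+v)h^{-\sn}$, those of $h\db+v$ are at least $ch^d$. Put $r=h^{2d+1}$. For small $h$ the spectrum of $\cL$ lies in $\{0\}\cup[3r,\infty)$. Let $\lambda$ lie on the circle $|\lambda|=r$ or on the wedge ${\rm Re}\,\lambda=2r+|{\rm Im}\,\lambda|$. The resolvent of $(hD+V)^2$ then has $L^2$-norm at most $2/r$. By the elliptic estimates and a finite Neumann series, $\cR=(\lambda-\cL)^{-1}$ is tempered. Property (E-1) applies to $\cR^+=(\lambda-\cL^+)^{-1}$.

{\it Comparison of the resolvents.} We have
$$
\cQ:=\cR^+-\cR=\cR\chi^2\cR^+=\cR^+\chi^2\cR.
$$
Hence $\cR\chi=\cR^+\chi\,(1-\chi\cR\chi)$, and $\chi_0\cR\chi$ is small whenever $\chi_0$ vanishes near the support of $\chi$. Let $\chi_1$ equal $1$ near that support and have its own support in the common neighbourhood. The operator $\chi_1\cR\chi$ makes sense on $X'$, and
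$$
(\lambda-\cL')\chi_1\cR\chi=\chi-[\cL,\chi_1]\cR\chi,
$$
where the last term is small. So $\cR\chi$ and $\cR'\chi$ both agree with $\chi_1\cR\chi$ up to small operators. Likewise $\chi\cR^+$ and $\chi\cR'^+$ both agree with $\chi\cR^+\chi_1$. Multiplying, we find that $\cQ$ and $\cQ'$ both agree with $\chi_1\cQ\chi_1$ up to small operators.

{\it Integration.} By Cauchy's formula, $e^{-t^2\cL^+}-e^{-t^2\cL}$ is the integral of $e^{-t^2\lambda}\cQ\,d\lambda/2\pi i$ over the wedge and the circle. By the previous step, the contributions of the wedge to the supertraces on $X$ and $X'$ differ by $O(h^ne^{-2rt^2})$ for every $n$, before $\psi_{1/u}$ is applied. The circle encloses only the eigenvalue $0$ of $\cL$, where $\cL$ is nilpotent. Its contributions are therefore polynomials in $t^2$ of bounded degree, and their coefficients on $X$ and $X'$ differ by $O(h^\infty)$.

On the segment we have $h=u/\tau$, so both differences are $O(u^n\tau^{-n})$ for every $n$. On the ray we have $h=1/\tau$, and the wedge gives $O(h^n)\int_1^\infty e^{-2r\tau^2u^2}du/u=O(\tau^{-\infty})$. The contribution of the circle to $\theta_1+\theta_2$ on the ray is a Laurent polynomial in $u$. It tends to $0$ as $u\to\infty$, by Lemma \ref{smooth}(iii) applied to $\tau v$, so it contains only negative powers. Its integrals for $X$ and $X'$ therefore differ by $O(\tau^{-\infty})$.

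{\it The metrics.} The orthogonal projector onto $\ker(D+\tau V)$ is the part of degree $0$ of the integral of $-\cQ\,d\lambda/2\pi i$ over the circle. Applying ${\rm ev}$ to both variables of its kernel gives $e^{-\ell_\tau}$. So $e^{-\ell_\tau}-e^{-\ell'_\tau}=O(\tau^{-\infty})$, and the derivatives of both functions grow at most polynomially in $\tau$. Both are bounded below, because a harmonic element has the least norm in its class and so $\|\xi_\tau\|\leq\|\tau^{\sn_2}\xi_1\|\leq\|\xi_1\|$. Hence the last terms of $\Lambda(\tau v)$ and $\Lambda(\tau v')$ also differ by $O(\tau^{-\infty})$.
\end{proof}

\subsection{The case of a section}

On a non-compact manifold ${\rm Im}\,\partial+{\rm Im}\,\db$ need not be closed, so we cannot simply let $\tau$ tend to infinity. We make it a coordinate of the base instead. Call a form on $S\times\mC^*$ {\it negligible} if it extends smoothly to $z=\infty$ and vanishes there to infinite order. A pointed family over $S$ gives one over $S\times\mC^*$, with complex $\mtr K_z=(\mtr K,zv)$. Theorem \ref{local}, applied over $S\times\mC^*$ on the annulus $1\leq|z|\leq2$, shows that $\Lambda(zv)-\Lambda(zv')$ is negligible.

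\begin{lemma}\label{negl}
Let $\eta\in\tA(S)$ be $\ddc$-closed. If its pull-back to $S\times\mC^*$ is the class of a negligible form $\eta'$, then $\eta=0$.
\end{lemma}
\begin{proof}
The extension of $\eta'$ is $\ddc$-closed. Take a function $G(z)$ which is smooth on $\mC$, zero near $0$, and equal to $\log|z|^2$ near $\infty$. Then $\ddc G=\nu-\delta_\infty$, where $\nu$ has mass $1$ and compact support in $\mC^*$. Thus $\eta\equiv\int\nu\,\eta'\equiv\eta'|_{z=\infty}+\int G\,\ddc\eta'=0$.
\end{proof}

\begin{theor}\label{section}
Let $\pi:X\to S$ be a smooth projective morphism of complex varieties with a section $e$, and put $F=e^*T\pi$. Then $\varphi(X,e,N)=\varphi(P_F,0,N)$ for every bundle $N$ on $S$.
\end{theor}
\begin{proof}
Let $\mtr K$ be an acyclic hermitian resolution of $e_*\cO_S$. We compute $\varphi$ with the resolution $\mtr K\boxtimes\mtr L_N$ and with $\mtr\cN$ orthogonally split. Lemma \ref{theta}(ii), formula (\ref{kos}) and Proposition \ref{compare} give
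\begin{equation}\label{phi}
\varphi(X,e,N)\equiv\Lambda(v)\Td(\mtr N)^{-1}+q_*\Theta(\mtr L_N)-\pi_*\big(\Td(\mtr{T\pi})\,U(\mtr K)\big),
\end{equation}
where $U(\mtr K)=q_*\Theta(\mtr K\boxtimes\mtr L_N)-c(\mtr K)\Td(\mtr N)^{-1}$ is an admissible class on $X$. It satisfies
\begin{equation}\label{ddU}
\ddc U(\mtr K)=\big(e_*\Td(\mtr F)^{-1}-\ch(\mtr K,v)\big)\Td(\mtr N)^{-1}.
\end{equation}
By (\ref{fin}), it equals $\Td(\mtr N)^{-1}\int_1^\infty\alpha_K$ off the section. There $V$ is invertible, so this form and $\ch(\mtr K,v)$ become negligible when $v$ is replaced by $zv$.

Let $M$ be the deformation space of $e(S)\subset X$. The map $\varpi:M\to S\times\mP^1$ is a submersion away from $\widetilde X$, and it has a section $\Sigma$ which misses $\widetilde X$. Choose a K\"ahler form on $M$. Choose a hermitian resolution $(\mtr\cK,v)$ of $\cO_\Sigma$ whose restrictions to $X$ and $P_F$ are acyclic; the construction in Lemma \ref{acyc} provides one.

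The fibres of $\varpi$ over $w=\infty$ are singular, but near each point of $\Sigma$ our data agree with those of a pointed family $\mathcal U\times\mP^d\to\mathcal U$, with $\mathcal U$ open in $S\times\mP^1$. To see this, take fibre coordinates $x_1,\dots,x_d$ vanishing on $\Sigma$. By uniqueness of minimal resolutions, $\cK$ is locally the sum of their Koszul complex and a split complex of trivial bundles. This sum extends to $\mathcal U\times\mP^d$, with terms which are sums of the acyclic bundles $\cO(-k)$, $0\leq k\leq d$. The metrics extend by a partition of unity. To extend the K\"ahler form, take the regularised maximum of a local potential and $c_1\log(1+|x|^2)-c_2$, with constants chosen so that the potential is the larger near $x=0$ and the smaller near the boundary of the chart.

By Theorem \ref{local}, the forms $\Lambda(zv)$ of these local families differ by negligible forms on overlaps. A partition of unity glues them into a form $\Lambda$ on $S\times\mP^1\times\mC^*$. Up to negligible forms, $\Lambda$ agrees locally with each of them, and its restrictions to $w=0$ and $w=\infty$ agree with the forms $\Lambda(zv)$ of $X$ and $P_F$.

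Let $\chi$ be a function on $M$ which equals $1$ near $\Sigma$ and $0$ near $\widetilde X$. The definition of $U$ and its properties do not use the smoothness of $\pi$, so they apply to $\mtr\cK_z$ on the whole of $M\times\mC^*$. Choose a representative $U$ of $U(\mtr\cK_z)$ which is negligible near the support of $1-\chi$. Consider the smooth form
$$
\eta=\Lambda\,\Td(\mtr N)^{-1}+q_*\Theta(\mtr L_N)-\varpi_*\big(\chi\,\Td(\mtr{T\varpi})\,U\big)
$$
on $S\times\mP^1\times\mC^*$. Its middle term is $\ddc$-closed. By Proposition \ref{compare} and (\ref{ddU}), applying $\ddc$ to $\Lambda\,\Td(\mtr N)^{-1}$ or to $\varpi_*(\chi\,\Td(\mtr{T\varpi})U)$ gives
$$
\big(1-\varpi_*(\chi\,\Td(\mtr{T\varpi})\ch(\mtr\cK,zv))\big)\Td(\mtr N)^{-1}
$$
up to a negligible form. So $\ddc\eta$ is negligible. By (\ref{phi}) over $S\times\mC^*$, the restrictions of $\eta$ to $w=0$ and $w=\infty$ represent the pull-backs of $\varphi(X,e,N)$ and $\varphi(P_F,0,N)$, up to negligible forms. The theorem now follows from (\ref{rule}) and Lemma \ref{negl}.
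\end{proof}

\subsection{The general case}

\begin{cor}\label{sigma}
For each $d$ there is a real power series $\sigma_d$ in $c_1,\dots,c_d$ such that, for every $g$ of relative dimension $d$ as in Theorem \ref{arr} and every $E\in K_0(Y)$,
$$
\delta(g,E)=-a\big(g_*(\sigma_d(Tg)\Td(Tg)\ch(E))\big).
$$
\end{cor}
\begin{proof}
Let $F$ and $N$ be bundles on an arithmetic variety $S$, with $F$ of rank $d$, and let $\pi:P_F\to S$ be the projection. By Lemma \ref{eps}(ii) and (\ref{bc}),
$$
-a(\varphi(P_F,0,N))=q_*\delta(\pi_{P_N},L_F\boxtimes L_N)=\delta(\pi,L_F)\cdot q_*\ari\ch(\mtr L_N).
$$
Take first $N=0$. Lemma \ref{univ}(ii), applied to the left side, gives $\delta(\pi,L_F)=-a(\sigma_d(F))$ for some $\sigma_d$. For general $N$, formula (\ref{kos}) and Lemma \ref{univ}(i) then give
$$
\varphi(P_F,0,N)=\sigma_d(F)\Td(N)^{-1}
$$
when $S$ is a product of Grassmannians. Any two bundles on a complex variety are pulled back from bundles on such a product, so this equality always holds. Now apply Proposition \ref{diag} and Theorem \ref{section}, and use $\Td(i^*Tf)=\Td(Tg)\Td(N)$.
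\end{proof}

It remains to show that $\rho_d=\sigma_d-R$ is zero. Let $\delta^R(g,E)$ be the difference between the two sides of Theorem \ref{arr}, so that
\begin{equation}\label{rho}
\delta^R(g,E)=-a\big(g_*(\rho_d(Tg)\Td(Tg)\ch(E))\big).
\end{equation}
We use the following explicit computation.

\begin{theor}[{Gillet, Soul\'e and Zagier \cite[Th. 2.1.1]{GS3}}]\label{gsz}
For $\mP^n_\mZ\to\Spec\mZ$ with the Fubini-Study metric, $\delta^R(\mP^n,\cO)=0$.
\end{theor}

\begin{lemma}\label{line}
We have $\delta^R(\mP^1,E)=0$ for every $E\in K_0(\mP^1_\mZ)$.
\end{lemma}
\begin{proof}
By Theorem \ref{gsz} it is enough to treat $\cO(-1)$, which has no cohomology. For the K\"ahler form $i(1+|z|^2)^{-2}dz\,d\bar z$, its Laplacian has eigenvalues $n^2$ with multiplicities $2n$, $n\geq1$. The zeta function is $2\zeta(2s-1)$, so the left side of (ARR) is $a(-4\zeta'(-1))$. Put $x=\ari c_1(\mtr{\cO(1)})$. Then $\ari\Td(g)e^{-x}=1-x^2/6$ and $g_*(x^2)=a(1)$. Also $\int R(T\mP^1)=4\zeta'(-1)-1/6$. So the right side is $a(-4\zeta'(-1))$ too.
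\end{proof}

\begin{lemma}\label{prod}
Let $g:Y\to B$ and $g':Y'\to\Spec\mZ$ be smooth and projective. If $\delta^R(g',E')=0$, then $\delta^R(g\times g',E\boxtimes E')=\chi(E')\,\delta^R(g,E)$.
\end{lemma}
\begin{proof}
Since $\ari\ch(g'_*\mtr E')\in\chi(E')+a(\mR)$, it is enough to show that both sides of (ARR) are multiplicative. The right side is, because $R$ is additive. For the left side we may assume that $E$ and $E'$ are acyclic bundles. The superconnection of the product is the sum of the two superconnections. So at $t=0$ its form $\theta_1$ is $\theta_1\theta'_0+\theta_0\theta'_1$. Here $\theta'_0=\chi(E')$, the function $\theta'_1(u)$ is scalar, and $\theta_0(u)=\ch(H(\mtr E))-\ddc\int_u^\infty\alpha$. Therefore
$$
T(\mtr E\boxtimes\mtr E')\equiv\chi(E')T(\mtr E)+\ch(H(\mtr E))T(\mtr E'),
$$
which says that $(g\times g')_*(\mtr E\boxtimes\mtr E')=g_*\mtr E\cdot g'_*\mtr E'$ in $\ari K_0(B)$.
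\end{proof}

\begin{proof}[Proof of Theorem \ref{arr}]
Apply Lemma \ref{prod} to $P_F$ over a Grassmannian, with the structure sheaf of the zero section, and to $\mP^1_\mZ$, with the structure sheaf of a section. By Lemma \ref{line}, formula (\ref{rho}) and Lemma \ref{univ}(i), we get $\rho_{d+1}(F\oplus\cO)=\rho_d(F)$. So the $\rho_d$ come from one power series $\rho$ in $c_1,c_2,\dots$.

By Theorem \ref{gsz} and Lemma \ref{prod}, $\delta^R(X,\cO)=0$ for every product $X$ of projective spaces over $\mZ$. By (\ref{rho}), this means that $\int_{X(\mC)}\rho(TX)\Td(TX)=0$. A homogeneous polynomial of degree $n$ in the Chern classes which vanishes on all $n$-dimensional products of projective spaces is zero \cite[Th. 16.7]{MS}. Hence $\rho\,\Td=0$ and $\rho=0$. Corollary \ref{sigma} is now formula (\ref{goal}).
\end{proof}

\end{document}
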